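\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\prt}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\hg}{\hat g}
\newcommand{\bP}{\bar P}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyc}{\mathrm{cyc.}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\LARGE\bf The D-brane action at order $\alpha'^2$ and its S-duality\\[3mm] to all orders in the world-volume fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
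\end{center}

\begin{abstract}
Starting from Wyllard's D$_9$-brane action, we derive a covariant off-shell D$_p$-brane action at order $\alpha'^2$ in flat spacetime that is exact in the gauge field and the transverse scalars. For $p=3$ we express it through fields that transform covariantly under nonlinear S-duality. It belongs to a family labelled by one holomorphic function of an effective coupling. This gives explicit $SL(2,\mathbb Z)$-invariant actions, to all orders in the fields, whose weak coupling limit is the T-duality invariant disk action. We also show that the disk action itself is not self-dual. The violation begins at six fields, and we compute the corresponding MHV amplitudes for any number of photons.
\end{abstract}

\section{Introduction and Results}

Slowly varying fields on a type II D$_p$-brane in flat spacetime are governed by the Dirac-Born-Infeld (DBI) action\footnote{The indices $A,B,\dots$ are ten-dimensional, $a,b,\dots$ are along the brane, and $i,j,\dots$ refer to an orthonormal normal frame $n_i^A$. The signature is mostly plus, and $F$ includes the factor $2\pi\alpha'$. A dot contracts all suppressed world-volume indices and a square contracts all indices, without factorials. Curvatures are defined by $[D_a,D_b]\xi^c=R_{ab}{}^c{}_d\xi^d$ and $R_{bd}=R_{ab}{}^a{}_d$.}
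\begin{equation}
S_0=-T_p\int d^{p+1}\sigma\,\mu,\qquad \mu=\sqrt{-\det(g+F)},\qquad g_{ab}=\prt_aX^A\prt_bX_A .
\end{equation}
In static gauge the transverse coordinates are the scalars $\chi^i$. We split
\begin{equation}
m^{ab}\equiv\big((g+F)^{-1}\big)^{ab}=G^{ab}+\theta^{ab}
\end{equation}
into symmetric and antisymmetric parts, so that $G=g-Fg^{-1}F$ is the open string metric \cite{SW}.

The first correction is of order $\alpha'^2$. Its four-photon terms go back to \cite{AT}, and its dependence on the second fundamental form $\Omega_{abi}$ at $F=0$ to \cite{BBG}. Garousi \cite{G} used T-duality and linear S-duality to obtain the off-shell couplings of four fields, and asked for their extension to all orders. The covariant six-field couplings were found in \cite{GK}. For the D$_3$-brane, the couplings of up to four fields, including closed strings, were recently obtained in \cite{CS,CKSS}. For the D$_9$-brane, Wyllard \cite{W1,W2} computed the disk correction to all orders in $F$:
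\begin{align}
S_W&=-\frac{\pi^2\alpha'^2T_9}{24}\int d^{10}\sigma\,\mu\; m^{b_4b_1}m^{b_2b_3}\Big(\tfrac12m^{a_1a_2}m^{a_3a_4}-m^{a_4a_1}m^{a_2a_3}\Big)S_{b_1b_2a_1a_2}S_{b_3b_4a_3a_4},\nonumber\\
S_{cdab}&=\prt_c\prt_dF_{ab}+m^{ef}\big(\prt_cF_{ae}\prt_dF_{bf}-\prt_cF_{be}\prt_dF_{af}\big).\label{W}
\end{align}
This formula is our only input from string theory at order $\alpha'^2$. Its dimensional reduction, also called $S_W$ below, is T-duality invariant by construction. The reduction is tied to static gauge, however, and \cite{W2} put it in covariant form only for $F=0$.

Less is known about S-duality. The DBI equations of a D$_3$-brane have a nonlinear $SL(2,\mathbb R)$ symmetry \cite{GR}. The four-photon corrections respect its $U(1)$ subgroup, but the question was left open in \cite{CJR} for the higher terms of \eqref{W}. Self-dual completions of the four-photon term have been constructed without reference to \eqref{W} \cite{CKO}. The modular completions proposed in \cite{GG,CS} concern couplings of at most four fields. In this paper we treat both covariance and S-duality to all orders in the fields.

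We write $\simeq$ for equality up to total derivatives and terms that vanish by the DBI equations. Actions related in this way differ by a local field redefinition of order $\alpha'^2$.

Our first result holds for every $p$. Let $D$ and $R$ be the Levi-Civita connection and curvature of $G$, which raises and lowers indices, and let $R^\perp$ be the curvature of the normal bundle. Define $\varphi$ by $\mu=e^{-\varphi}\sqrt{-G}$, and
\begin{align}
\Theta^{abcd}&=\theta^{ab}\theta^{cd}-\theta^{ac}\theta^{bd}+\theta^{ad}\theta^{bc},& H^{abc}&=\mu^{-1}\prt_d(\mu\,\Theta^{dabc}),\nonumber\\
T_i^{ab}&=(G^{ac}\theta^{bd}-G^{bc}\theta^{ad})\Omega_{cdi},& M_{ij}&=(G^{ab}g^{cd}-G^{ac}G^{bd})\Omega_{aci}\Omega_{bdj},\label{defs}
\end{align}
\begin{equation}
M_{ab}=-R_{ab}-D_aD_b\varphi+\tfrac14H_{acd}H_b{}^{cd}+T^i_{ac}T_{ib}{}^c .\label{Mab}
\end{equation}
Let $\cR$ be the curvature of $\nabla_a\xi^b=D_a\xi^b+\frac12H_a{}^b{}_c\xi^c$. All derivatives include the normal connection. Then $S_W\simeq S_1$, where
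\begin{align}
S_1=\frac{\pi^2\alpha'^2T_p}{48}\int d^{p+1}\sigma\,\mu\,\Big[&\cR_{abcd}^2-(R^\perp_{abij})^2-2M_{ab}^2+2M_{ij}^2\nonumber\\
&+\tfrac12\Theta^{abcd}\big(\cR_{abef}\cR_{cd}{}^{ef}-R^\perp_{abij}R^\perp_{cd}{}^{ij}\big)-\tfrac16(dH-T^i\wedge T_i)_{abcd}^2\nonumber\\
&+2(\nabla_aT_{ibc})^2-\tfrac43(dT_i)_{abc}^2-4\cR_{abcd}T^{iab}T_i^{cd}\nonumber\\
&-2(M_{ij}-T_i\cdot T_j)\,T^i\cdot T^j+([T_i,T_j]_{ab})^2\Big].\label{S1}
\end{align}
This action is manifestly invariant under reparametrizations and ten-dimensional Lorentz transformations. At $F=0$ only the first line survives, and the Gauss and Ricci equations turn it into the five scalar couplings of \cite{G}, including the three that contain the trace of $\Omega$.\footnote{Our overall sign is that of \cite{BBG,W2} and is opposite to the one printed in \cite{G}. It is checked in the Appendix.}

The other results concern the D$_3$-brane with constant axio-dilaton $\tau=\tau_1+i\tau_2$. Here $g$ is the Einstein frame pull-back, and $\mu,G,\theta$ are built from $g+\sF$ with $\sF=\tau_2^{1/2}F$. In an orthonormal coframe of $g$ with $\sF=E\,o^{01}+B\,o^{23}$ and $|E|<1$, define
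\begin{equation}
L=\sqrt{(1-E^2)(1+B^2)},\qquad \hg=\frac GL,\qquad t=t_1+it_2=\tau_1+\tau_2\frac{EB+i}{L},\qquad P=\frac{dt}{2it_2}.\label{eff}
\end{equation}
The metric $\hg$ and the coupling $t$ are those seen by a photon in the background $F$. Indices, $D$, $R$ and the Weyl tensor $W$ now refer to $\hg$, and $X_\pm=\frac12(X\pm i*X)$ for a two-form $X$. With $\mathring\Omega$ the $\hg$-traceless part of $\Omega$, set
\begin{equation}
U_i^{ab}=L^{1/2}\big(\hg^{ac}\theta_-^{bd}-\hg^{bc}\theta_-^{ad}\big)\mathring\Omega_{cdi},\qquad
\Delta_{ij}=\hg^{ab}g^{cd}\Omega_{aci}\Omega_{bdj}-(\text{trace in }ij).
\end{equation}
Give $U$ charge $q=1$ and $P$ charge $q=2$, and let $\cD=D+iqQ$ with $Q=dt_1/2t_2$. We abbreviate
\[
y=\cD\cdot P,\qquad v_{ib}=\cD^aU_{iab},\qquad u_{ij}=U_i\cdot U_j,\qquad u=u^i{}_i,\qquad \Xi_{ab}=U^i_{ca}\bar U_i{}^c{}_b,
\]
as well as $PUv=P_aU_i^{ab}v^i_b$, $WUU=W_{abcd}U_i^{ab}U^{icd}$ and $R^\perp UU=R^\perp_{ab}{}^{ij}U_i^{ac}U_j{}^b{}_c$. For any holomorphic function $\cH(t)$ define
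\begin{align}
S_\cH&=\frac1{96\pi}\int d^4\sigma\sqrt{-\hg}\;\cL_\cH,\nonumber\\
\cL_\cH&=\tfrac12\im\big[\cH\,\big(W_+^2-(R^\perp_+)^2\big)\big]+(\im\cH)\,O_0+2\re\big(\cH_1O_1+\cH_2O_2\big),\label{SH}
\end{align}
where $\cH_1=t_2\cH'$, $\cH_2=t_2\cH'+it_2^2\cH''$, and $O_k$ has charge $2k$:
\begin{align}
O_0={}&|y|^2-2\big(R_{ab}-\tfrac13R\hg_{ab}\big)P^a\bP^b+P^2\bP^2+\tfrac13(P\cdot\bP)^2+\tfrac12\Delta_{ij}^2+4v^i\cdot\bar v_i\nonumber\\
&-(2R^{ab}-8P^a\bP^b)\Xi_{ab}+\re(8\bP Uv-\bar yu)+\tfrac12u_{ij}\bar u^{ij}+\tfrac14u\bar u,\nonumber\\
O_1={}&P^2\bar y+4PU\bar v-\tfrac12WUU+R^\perp UU-\tfrac12\Delta_{ij}u^{ij}+\tfrac56(P\cdot\bP)u-\tfrac12P^2\bar u,\nonumber\\
O_2={}&\tfrac14u_{ij}u^{ij}-\tfrac18u^2 .\label{O}
\end{align}

Our second result is that the disk action is the member $\cH=t$ of this family, and that nonlinear S-duality acts on the family by composition:
\begin{equation}
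S_W\simeq S_{\cH=t},\qquad \cL_\cH[\gamma\cdot(\tau,F)]=\cL_{\cH\circ\gamma}[\tau,F]\quad\text{for }\gamma\in SL(2,\mathbb R).\label{main}
\end{equation}
The second identity holds pointwise and off shell. Without the scalars, one partial integration reduces \eqref{SH} to $\im(\cH\Lambda)$, with
\begin{equation}
\Lambda=\tfrac12W_+^2-P^a\cD_a\cD_b\bP^b-2\big(R_{ab}-\tfrac13R\hg_{ab}\big)P^a\bP^b+P^2\bP^2+\tfrac13(P\cdot\bP)^2.\label{Lam}
\end{equation}
This has the form of the $N=4$ conformal supergravity Lagrangian of Butter, Ciceri, de Wit and Sahoo \cite{BCWS}, evaluated on composite fields. The idea of organizing the action by one holomorphic function comes from their work.

Our third result is an S-duality invariant action to all orders in the fields. Let $\eta$ be the Dedekind function and $h(\tau,\bar\tau)$ any real modular invariant function that is $o(\tau_2)$ at weak coupling, for example $h=0$. Take
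\begin{equation}
\cH(t;\tau)=\frac6{i\pi}\log\frac{\eta(t)^2\,(t-\bar\tau)}{2i\sqrt{\tau_2}}+ih(\tau,\bar\tau).\label{eta}
\end{equation}
Then $S_\cH$ is invariant off shell under the nonlinear $SL(2,\mathbb Z)$ transformations. Its leading term at weak coupling is the full disk action $S_{\cH=t}$. There is also a choice of fields, given in \eqref{ell}, in which this invariance still holds off shell and the disk term is exactly $S_W$, so that it obeys T-duality with the uncorrected rule $A_y\to\chi^y$.

Our last result answers the question of \cite{CJR} in the negative. The disk action is not invariant under the $U(1)$ duality rotations, and no field redefinition makes it so. The violation starts at six fields. More precisely, the disk amplitude at order $\alpha'^2$ for two photons of one helicity and $2k+2$ of the other is
\begin{equation}
A_{2k+4}=\frac{\tau_2}{384\pi}\,k!\Big(-\frac12\Big)^k\,(f_1^+\cdot f_2^+)^2\sum_{\text{pairings}}\ \prod_{(rs)}f_r^-\cdot f_s^- .\label{MHV}
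\end{equation}
The sum is over pairings of all $2k+4$ legs. The waves of $\sF_\pm$ are $f_r^\pm=k_r\wedge\epsilon_r^\pm$ with $\epsilon_r^+\cdot\epsilon_r^-=1$, and legs $1,2$ are of type $+$. For $k\ge1$ these amplitudes violate helicity conservation.

\section{Calculations}

We first write $S_W$ as a Yang-Mills functional of the Lie derivative along ten vector fields. We then trade the Lie derivative for a metric connection, which gives \eqref{S1}, and finally specialize to $p=3$. The DBI equations are assumed until we turn to S-duality.

\paragraph{Ten vector fields.} Let
\[
e_A^a=m^{ab}\prt_bX_A,\qquad Z_{AB}=[e_A,e_B],\qquad Z^{ab,c}=e^{Aa}e^{Bb}Z^c_{AB},\qquad \delta_a=D_a-\prt_a\varphi .
\]
Since $2g=(g+F)+(g+F)^T$, we have $e_A^ae^{Ab}=(mgm^T)^{ab}=G^{ab}$. We claim that on shell
\begin{equation}
\delta_ae^a_A=0,\qquad [e^A,[e_A,e_B]]=0,\qquad H^{abc}=-(Z^{ab,c}+\cyc).\label{YM}
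\end{equation}
Yang-Mills equations for volume-preserving vector fields were studied in \cite{MN}, and were proposed as a formulation of Born-Infeld theory in \cite{CM}. We need the explicit map, so we prove \eqref{YM} directly.

It suffices to treat $p=9$. For fields independent of $9-p$ coordinates, with $A_i=-\chi_i$, the ten-dimensional $\mu$, $m^{ab}$, $e^a_A$ and field equations reduce to those of the D$_p$-brane.

Let $K_a$ be the matrix $K_{abc}=\prt_aF_{bc}$. The Bianchi identity gives $\prt_a(\mu m^{ab})=-\mu G^{ad}K_{adc}m^{cb}$, and the field equation is $G^{ab}K_{abc}=0$. This proves the first claim. Replacing $F$ by $-F$ shows that $\mu G^{ab}$ and $\mu\theta^{ab}$ are separately conserved. Hence $e^Ae_A=G^{ab}\prt_a\prt_b\equiv\Box$, and $[e^A,Z_{AB}]^a=\Box e_B^a-2Z^A{}_B(e_A^a)$.

The coframe dual to $e_A$ has exterior derivative $K_A$, so
\begin{equation}
Z_{AB}^a=-m^{ab}K_{bcd}\,e_A^ce_B^d.\label{Z}
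\end{equation}
With $\prt_am=-mK_am$, the matrix $[e^A,Z_{AB}]^a$ becomes
\begin{equation}
m\big(-\Box F+2G^{ab}K_a\theta K_b-2\theta^{ab}K_aG^{-1}K_b\big)m.\label{box}
\end{equation}
The Bianchi identity, the field equation and $\prt_cG^{-1}=-G^{-1}K_c\theta-\theta K_cG^{-1}$ give
\[
\Box F_{cd}=-(\prt_cG^{ab})K_{abd}-(c\leftrightarrow d)=\theta^{eb}K_c{}^a{}_e(K_{abd}+K_{bad})-(c\leftrightarrow d).
\]
Insert $K_{cae}=K_{ace}-K_{eca}$. Two of the four products add up to a tensor symmetric in $c,d$ and drop out. The other two show that \eqref{box} vanishes, which is the second claim.

Finally, $H^{bcd}=\theta^{ab}\prt_a\theta^{cd}+\cyc$ and $\prt_a\theta=-G^{-1}K_aG^{-1}-\theta K_a\theta$. The term cubic in $\theta$ vanishes by the Bianchi identity, leaving $H^{bcd}=\theta^{ba}K_a{}^{cd}+\cyc$ By \eqref{Z} this is the third claim.

\paragraph{A Yang-Mills functional.} The second-order variation of $\mu$ under $F\to F+\cF$ is $\mu\,q(\cF)$, where
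\[
q(\cF)=\tfrac18(m^{ab}\cF_{ba})^2-\tfrac14m^{ab}\cF_{bc}m^{cd}\cF_{da}=\tfrac14\cF_{ab}\cF^{ab}+\tfrac18\Theta^{abcd}\cF_{ab}\cF_{cd}.
\]
For ten operators $\bD_A=e_A+\cA_A$ on a vector bundle, put $\cC_{AB}=e_A\cA_B-e_B\cA_A+[\cA_A,\cA_B]$ and
\begin{equation}
Y[\bD]=\int\mu\,\tr\Big(\tfrac14\cC_{AB}\cC^{AB}-\tfrac12\cA^AZ_{AB}(\cA^B)\Big).
\end{equation}
If $\cA_A=\cA(e_A)$ for a connection $\cA$ with curvature $\cF$, then
\begin{equation}
Y[\bD]\simeq\int\mu\,\tr q(\cF).\label{Yq}
\end{equation}

To see this, let $b_{AB}=\cA(Z_{AB})$. By \eqref{YM},
\[
\cF(e_A,e_B)=\cC_{AB}-b_{AB},\qquad \cF(e^B,Z_{AB})=e^Bb_{AB}+[\cA^B,b_{AB}]-Z_{AB}(\cA^B).
\]
After a partial integration, the $\Theta$ term of $\tr q$ is
\begin{align*}
-\tfrac12H^{abc}\tr\big(\tfrac12\cA_a\cF_{bc}-\tfrac13\cA_a\cA_b\cA_c\big)
&=\tfrac14\tr\big(b^{AB}(\cC_{AB}-b_{AB}-[\cA_A,\cA_B])+2\cA^A\cF(e^B,Z_{AB})\big)\\
&\simeq\tr\big(\tfrac12b^{AB}\cC_{AB}-\tfrac14b_{AB}^2-\tfrac12\cA^AZ_{AB}(\cA^B)\big).
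\end{align*}
Adding $\frac14\tr(\cC_{AB}-b_{AB})^2$ gives \eqref{Yq}. For $p=9$ every $\cA_A$ has the form $\cA(e_A)$, so $Y$ does not depend on the frame of the bundle. By reduction the same holds for every $p$.

Expanding $Y$ and integrating by parts also gives
\begin{align}
Y[\bD+X]\simeq Y[\bD]+\int\mu\,\tr\Big(&-X^B[\bD^A,[\bD_A,\bD_B]]+\tfrac12(\bD_AX_B)^2-\bD_AX_B\,\bD^BX^A\nonumber\\
&+\tfrac12(\bD^AX_A)^2+\bD_AX_B\,[X^A,X^B]+\tfrac14[X_A,X_B]^2\Big),\label{exp}
\end{align}
where $\bD_A$ acts on $X_B$ by commutator.

As Wyllard observed, $m^{ce}S_{edab}$ is the curvature of the connection $(\Gamma_a)^c{}_d=m^{ce}\prt_dF_{ea}$ \cite{W1,W2}. Since $\Gamma(e_A)^c{}_d=-\prt_de^c_A$, the corresponding $\bD_A$ is the Lie derivative of vector fields along $e_A$. Under reduction $\prt_de^c_A$ is block triangular, so only its world-volume block enters the traces. Comparing \eqref{W} with \eqref{Yq}, we find for every $p$
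\begin{equation}
S_W\simeq-\tfrac16\pi^2\alpha'^2T_p\,Y[\mathrm{Lie}].\label{WY}
\end{equation}

\paragraph{Removing the Lie derivative.} Treating a connection with torsion as a gauge field follows \cite{BdR}, and the doubled bundle below is suggested by generalized geometry (see, e.g., \cite{ASW}). Define
\[
\tn_A\xi=[e_A,\xi]-e^B\,(Z_{AB}\cdot\xi).
\]
This preserves $G$, because the Lie derivative of $G^{-1}$ along $e_A$ is $Z_{AB}\otimes e^B+e^B\otimes Z_{AB}$. On pairs $(\lambda_B,\xi)$ of a ten-vector and a tangent vector, define
\begin{equation}
\bD_A(\lambda_B,\xi)=\big(e_A\lambda_B+Z_{AB}\cdot\xi,\ \tn_A\xi+Z_{AB}\lambda^B\big).\label{big}
\end{equation}
We compute $Y[\bD]$ in two ways.

The operators \eqref{big} preserve the form $\lambda^2-\xi^2$, and the map $\pi(\lambda,\xi)=\xi+\lambda^Be_B$ intertwines them with the Lie derivative. They therefore preserve the subbundles $(\ker\pi)^\perp\subset\ker\pi$ and are block triangular. The diagonal blocks are the Lie derivative on the quotient by $\ker\pi$, its dual on $(\ker\pi)^\perp$, and an operator on $\ker\pi/(\ker\pi)^\perp$. This last bundle is represented by $(\lambda,0)$ with $\lambda$ normal to the brane, and the induced operator is the normal connection $D^\perp$ along $e_A$. A bundle and its dual have the same $Y$, so
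\begin{equation}
Y[\bD]\simeq2Y[\mathrm{Lie}]+Y[D^\perp].\label{one}
\end{equation}

Alternatively, apply \eqref{exp} with $X$ the off-diagonal part of \eqref{big}. Odd powers of $X$ are traceless. Put
\[
M_{AB}=Z^C{}_A\cdot Z_{CB},\qquad J_{ABCD}=Z_{AB}\cdot Z_{CD}+Z_{BC}\cdot Z_{AD}+Z_{CA}\cdot Z_{BD}.
\]
Equation \eqref{YM} and the Jacobi identity give $\tn^AZ_{AC}=-e^DM_{CD}$ and $\tn_AZ_{BC}+\cyc=-e^DJ_{ABCD}$. From now on we split ten-dimensional indices using $\eta^{AB}=e^{Aa}e^B_a+n^{Ai}n^B_i$. The quadratic term of \eqref{exp} is
\begin{align*}
(\tn_AZ_{BC})^2-2\tn_AZ_{BC}\cdot\tn^BZ^{AC}+(\tn^AZ_{AC})^2
&=\tfrac13(\tn_AZ_{BC}+\cyc)^2+(\tn^AZ_{AC})^2\\
&=\tfrac13J_{ABCd}^2+M_{Cd}^2 .
\end{align*}

For the quartic term, regard $Z^c$ as a $10\times10$ matrix, and let $I_1=(\tr Z^cZ^d)^2$ and $I_2=\tr Z^cZ^dZ_cZ_d$. The two diagonal blocks of $\tr[X_A,X_B]^2$ give $2I_2-2I_1$ and $2I_2-2M_{AB}^2$, while $J_{ABCD}^2=3I_1-6I_2$. The quartic term is thus $-\frac16J_{ABCD}^2-\frac12M_{AB}^2$.

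Since $n_i^Ae_A=0$, we have $Z_{ij}=0$, so $J$ has at most two normal indices. Comparison with \eqref{one} gives
\begin{equation}
2Y[\mathrm{Lie}]\simeq Y[\tn]-Y[D^\perp]+\int\mu\Big(\tfrac12M_{ab}^2-\tfrac12M_{ij}^2+\tfrac16J_{abcd}^2+\tfrac13J_{abci}^2\Big).\label{two}
\end{equation}

\paragraph{Components.} We now express \eqref{two} through the fields \eqref{defs}. Write
\[
D_ae_{Ab}=e_A^c\,\omega_{acb}+n_A^i\Upsilon_{iab},\qquad \omega_{abc}=-\omega_{acb},\qquad \Upsilon_{ia}{}^b=m^{bc}\Omega_{aci}.
\]
Then $\Upsilon_{iab}-\Upsilon_{iba}=T_{iab}$. By \eqref{YM}, the trace $\Upsilon_{ia}{}^a=G^{ab}\Omega_{abi}$ vanishes, and
\begin{equation}
Z_{ab,c}=\omega_{abc}-\omega_{bac}=-\omega_{cab}-\tfrac12H_{abc},\qquad Z_{ai,c}=\Upsilon_{iac}.\label{Zc}
\end{equation}
Because $m^TGm=g^{-1}$, the component $M_{ij}=\Upsilon_i\cdot\Upsilon_j$ agrees with \eqref{defs}.

Substituting \eqref{Zc} in the definition of $\tn$ gives $\tn_A=e_A^a\nabla_a+n_A^iT_i$. Apply \eqref{exp} with $\bD_A=e_A^a\nabla_a$ and $X_A=n_A^iT_i$. The normal component of the double commutator is $2\Upsilon_i^{ab}\cR_{ab}=T_i^{ab}\cR_{ab}$. The tangent component of $\nabla_aX_B$ is $-\Upsilon_{iab}T^i$, and the cubic term vanishes. Hence
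\begin{equation}
Y[\tn]\simeq\int\mu\,\tr\Big(q(\cR)-T^i\,T_i^{ab}\cR_{ab}+\tfrac12(\nabla_aT_i)^2-\tfrac12(M_{ij}-T_i\cdot T_j)T^iT^j+\tfrac14[T_i,T_j]^2\Big).\label{Yt}
\end{equation}

Lower the index of $e_A$ with $G$. Then $(de_A)_{ab}=-e_A^cZ_{ab,c}+n_A^iT_{iab}$ and $H=e^A\wedge de_A$. The identity $dH=de^A\wedge de_A$ and the normal component of $dde_A=0$ give
\begin{equation}
J_{abcd}=\tfrac12(dH-T^i\wedge T_i)_{abcd},\qquad J_{abci}=(dT_i)_{abc}.\label{J}
\end{equation}

It remains to identify $M_{ab}$. For divergence-free vector fields, the second equation in \eqref{YM} says that the bivector $e^A\wedge Z_{AB}$ is divergence-free. By \eqref{Zc} this reads
\begin{equation}
\delta^a\big((de_B)_{ab}-e_B^cH_{cab}-2n_B^iT_{iab}\big)=0.\label{Max}
\end{equation}
The first equation in \eqref{YM} gives
\begin{equation}
\delta^aD_be_{Ba}=r_{bc}\,e^c_B,\qquad r_{bc}\equiv R_{bc}+D_bD_c\varphi.\label{Boch}
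\end{equation}
Contract \eqref{Max} with $e^B_d$, symmetrize, and use \eqref{Boch} and $\delta^aH_{abc}=0$:
\[
r_{bd}=-\omega^{ac}{}_b\,\omega_{acd}-\omega^{ac}{}_{(b}H_{d)ac}-\Upsilon^{ia}{}_b\Upsilon_{iad}+2T^i_{a(b}\Upsilon_i{}^a{}_{d)}.
\]
On the other hand, \eqref{Zc} gives
\[
M_{bd}=(\omega+\tfrac12H)^{ac}{}_b(\omega+\tfrac12H)_{acd}+(\Upsilon-T)^{ia}{}_b(\Upsilon-T)_{iad}.
\]
The sum of these two equations is \eqref{Mab}. Inserting \eqref{Yq}, \eqref{two}, \eqref{Yt} and \eqref{J} into \eqref{WY} proves $S_W\simeq S_1$.

We need one more on-shell identity. Contracting \eqref{Boch} with $e^{Bb}$ gives $r^a{}_a=-\delta^a\prt_a\varphi-D^ae^{Bb}D_be_{Ba}$. By \eqref{Zc}, the last product equals $\frac12(M^a{}_a+M^i{}_i-T^i\cdot T_i)-\frac1{12}H_{abc}^2$. Together with \eqref{Mab} this yields
\begin{equation}
R+3D^2\varphi-2(\prt\varphi)^2+\tfrac1{12}H_{abc}^2+M^i{}_i=0.\label{con}
\end{equation}

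\paragraph{The D$_3$-brane.} The integral in \eqref{S1} is unchanged by a constant rescaling of $g+F$, so we may evaluate it on the Einstein frame $g+\sF$. The tension $\tau_2/(8\pi^3\alpha'^2)$ makes its prefactor $\tau_2/384\pi$. We must therefore show that $t_2/4$ times the bracket in \eqref{S1}, referred to $\hg$, is equivalent to $\cL_{\cH=t}$.

We take $\epsilon_{0123}>0$. Two-forms of type $+$ satisfy $X\wedge X=\frac i2(X\cdot X)\,\vol$ and, as matrices, $XX'+X'X=-\frac12X\cdot X'$. Forms of opposite type commute, and their product is symmetric and traceless. It follows that $U$ is of type $+$. For a vector $\xi$ we write $(\xi^\wedge_a)_{bc}=\hg_{ab}\xi_c-\hg_{ac}\xi_b$.

In the coframe of \eqref{eff}, $\theta^{01}=E/(1-E^2)$ and $\theta^{23}=-B/(1+B^2)$. Thus $e^\varphi=L=\tau_2/t_2$ and $\tau_2\mu\,\Theta^{0123}=\tau_1-t_1$, which give
\begin{equation}
d\varphi=-(P+\bP),\qquad H^{bcd}=2Q_a\epsilon_G^{abcd},\qquad \tau_2\mu\,q(\cF)=\tfrac12\sqrt{-\hg}\,\im\big[(t-\tau_1)\cF_+^2\big].\label{q4}
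\end{equation}
Here $2iQ=\bP-P$. For a curvature, the term proportional to $\tau_1$ is a total derivative. In orthonormal frames, with the powers of $L$ removed,
\[
T=U+\bar U,\qquad \nabla_a=D_a-(P_a^\wedge)_+-(\bP_a^\wedge)_- .
\]
Set $N_{ab}=R_{ab}-2P_{(a}\bP_{b)}$, $N=N^a{}_a$ and $\kappa=\frac16R-P\cdot\bP$. The Weyl transformation $G=e^\varphi\hg$ turns \eqref{Mab}, \eqref{J} and \eqref{con} into
\begin{equation}
M_{ab}=-N_{ab}-\hg_{ab}\re\big(y-\tfrac12u\big)+2\Xi_{ab},\quad dH-T^i\wedge T_i=-\im(2y-u)\,\vol,\quad N=-M^i{}_i.\label{blocks}
\end{equation}
We also use $\cD_{[a}P_{b]}=0$ and, for a vector $\xi$ of charge $q$,
\begin{equation}
t_2\big[\cD\cdot\xi+(1+\tfrac q2)P\cdot\xi+(1-\tfrac q2)\bP\cdot\xi\big]=D\cdot(t_2\xi)\simeq0.\label{ibp}
\end{equation}

Consider first the terms without $U$. The part of $\cR_{abcd}$ of type $+$ in $cd$ is the corresponding part of
\[
W_{abcd}+\hg_{ac}\Sigma_{bd}-\hg_{ad}\Sigma_{bc}-\hg_{bc}\Sigma_{ad}+\hg_{bd}\Sigma_{ac},
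\]
where
\begin{equation}
\Sigma_{ab}=s_{ab}+D_aP_b+P_aP_b-\tfrac12\hg_{ab}P^2=s_{ab}+V_{ab}-\bP_aP_b-\tfrac12\hg_{ab}P^2.\label{Sig}
\end{equation}
Here $s_{ab}=\frac12(R_{ab}-\frac16R\hg_{ab})$ and $V_{ab}=\cD_aP_b+2P_aP_b=D_aD_bt/2it_2$. The trace of $\Sigma$ is $y+\kappa$. Let $\mathring\Sigma$ be its symmetric traceless part, and let $\cR_+$ be the part of $\cR$ of type $+$ in its first pair. Then
\[
\cR_+^2=W_+^2+3(y+\kappa)^2+2\big(P^2\bP^2-(P\cdot\bP)^2\big)+4\,\overline{\mathring\Sigma}{}_{ab}^{\,2}.
\]
The first form of \eqref{Sig} and the contracted Bianchi identity give
\begin{align*}
\bar\Sigma_{ab}\bar\Sigma^{ba}-(\bar y+\kappa)^2&=\tfrac14\big(R_{ab}^2-\tfrac13R^2\big)+D\cdot j,\\
j^a&=\big(R^{ab}-\tfrac12R\hg^{ab}\big)\bP_b+\tfrac12\cD^a\bP^2-\bar y\bP^a+\bP^2\bP^a .
\end{align*}
Therefore
\[
\cR_+^2=W_+^2+6\re(y+\kappa)^2+4\big(P^2\bP^2-(P\cdot\bP)^2\big)+R_{ab}^2-\tfrac13R^2+4D\cdot j .
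\]
Now $\im(tD\cdot j)\simeq-2t_2\re(P\cdot j)$, and \eqref{ibp} with $\xi=\bP^2P$ gives
\[
t_2P\cdot j\simeq t_2\big[\big(R^{ab}-\tfrac12R\hg^{ab}\big)P_a\bP_b-\tfrac12y\bP^2-\bar y\,P\cdot\bP\big].
\]
The $U$-independent part of the Lagrangian is
\[
\tfrac12\im\big[t\big(\cR_+^2-(R_+^\perp)^2\big)\big]+t_2\big[-\tfrac12(N_{ab}+\hg_{ab}\re y)^2+4(\im y)^2+\tfrac12M_{ij}^2\big].
\]
On substitution, the terms $R_{ab}^2$, $R\re y$ and $(P\cdot\bP)\re y$ cancel. What remains is
\begin{align*}
\tfrac12\im\big[t\big(W_+^2-(R_+^\perp)^2\big)\big]+t_2\big[&|y|^2+2\re(P^2\bar y)-2\big(R_{ab}-\tfrac13R\hg_{ab}\big)P^a\bP^b\\
&+P^2\bP^2+\tfrac13(P\cdot\bP)^2+\tfrac12M_{ij}^2-\tfrac1{12}N^2\big].
\end{align*}
By \eqref{blocks} the last two terms equal $\frac12\Delta_{ij}^2$. This is the $U$-independent part of $\cL_{\cH=t}$.

For the terms with $U$, write $(PU)_b=P^aU_{ab}$ and use $[P_a^\wedge,U]=-P_aU+2((PU)_a^\wedge)_+$. Including the derivative of the Weyl factor in $T$, we find
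\begin{align*}
(\nabla_aT)_+&=\cD_aU+2P_aU-2((PU)^\wedge_a)_+,\\
(\nabla T)_+^2&=(\cD U)^2+2P\cdot\cD u-8PUv+3P^2u,\\
\tfrac13(dT)^2&=2(v-\bP U-\bar v+P\bar U)^2,\\
\cR_{abcd}T^{iab}T_i^{cd}&=2\re\big[WUU+(y+\kappa)u\big]+4(N^{ab}+V^{ab}+\bar V^{ab})\Xi_{ab}.
\end{align*}
The Weitzenb\"ock identity for forms of type $+$ is
\[
(\cD U)^2=4v^2+\cD_a\big(\tfrac12\cD^au-4U_i^{ab}v^i_b\big)+WUU-\tfrac13Ru+2R^\perp UU .
\]
Applying \eqref{ibp} to this divergence and to $\xi=uP$ gives
\[
t_2(\nabla T)_+^2\simeq t_2\big[4v^2+(P\cdot\bP-y-\tfrac13R)u+WUU+2R^\perp UU\big].
\]
The terms of type $UU$ in the Lagrangian are then $t_2$ times
\begin{align*}
&-WUU-(y+\kappa)u+\tfrac12(\nabla T)_+^2-2(v-\bP U)^2+\big(\tfrac14N+\re y+y-\bar y\big)u-\tfrac12M_{ij}u^{ij}\\
&\quad\simeq-\tfrac12WUU+R^\perp UU-\tfrac12\Delta_{ij}u^{ij}+\tfrac56(P\cdot\bP)u-\tfrac12\bar yu+4\bP Uv-\tfrac12\bP^2u,
\end{align*}
and those of type $\bar U\bar U$ are their conjugates.

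For the mixed terms we use $t_2V^{ab}\Xi_{ab}\simeq-t_2P^aD^b\Xi_{ab}=-t_2(PU\bar v+P\bar Uv)$. They are $t_2$ times
\begin{align*}
&-(2N^{ab}+4V^{ab}+4\bar V^{ab})\Xi_{ab}+4(v-\bP U)^i\cdot(\bar v-P\bar U)_i\\
&\quad\simeq4v^i\cdot\bar v_i+8\re(PU\bar v)-(2R^{ab}-8P^a\bP^b)\Xi_{ab}.
\end{align*}
Finally, $\Xi_{ab}^2=\frac14u_{ij}\bar u^{ij}$ and $([U_i,U_j]_{ab})^2=u^2-u_{ij}^2$, so the quartic terms are $t_2$ times
\begin{align*}
&-\tfrac12(\re u)^2-2\Xi_{ab}^2+(\im u)^2+\tfrac12(u_{ij}+\bar u_{ij})^2+\tfrac12\re(u^2-u_{ij}^2)\\
&\quad=\tfrac12u_{ij}\bar u^{ij}+\tfrac14u\bar u+2\re O_2 .
\end{align*}
For $\cH=t$ we have $\im\cH=\cH_1=\cH_2=t_2$. Sorting the terms by charge gives \eqref{O} and proves the first half of \eqref{main}.

\paragraph{S-duality.} Now let $F$ be any two-form with $|E|<1$, not necessarily closed. We use the coframe of \eqref{eff}; null fields follow by continuity. Put $\rho=\sqrt{(1-E^2)/(1+B^2)}$. The variation of the leading Lagrangian $-L\,\vol+\frac12\tau_1F\wedge F$ is $F_D\wedge\delta F$, with
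\[
F_D=\tau_1F+\tau_2^{1/2}\sG,\qquad \sG=-\rho B\,o^{01}+\rho^{-1}E\,o^{23}.
\]
The duality \cite{GR} leaves $X^A$ fixed and acts by
\[
\tau\to\gamma\tau=\frac{a\tau+b}{c\tau+d},\qquad (F_D,F)\to(aF_D+bF,\ cF_D+dF).
\]
For any $z$ that transforms like $\tau$, the form $F_D-zF$ is multiplied by $(cz+d)^{-1}$. Direct substitution gives
\begin{align}
F_D-\bar\tau F&=\tau_2^{1/2}\zeta\,(o^{23}+i\rho\,o^{01}),\qquad \zeta=\rho^{-1}E+iB,\qquad \rho^{-2}=1+|\zeta|^2,\label{d1}\\
F_D-tF&=\tau_2^{1/2}L^{-1}(E-iB)(o^{23}-i\,o^{01}).\label{d2}
\end{align}

By \eqref{d1}, $\zeta\to e^{i\alpha}\zeta$ with $\alpha=\arg(c\tau+d)$, so $\rho$ is invariant. The metric $\hg$ equals $\rho g$ in the $01$ plane and $g/\rho$ in the $23$ plane. Hence $\hg$, $W$ and $\Delta_{ij}$ are invariant, as is $R^\perp$.

By \eqref{q4}, the second variation of the leading Lagrangian gives $\delta F_D=t\,\delta F_++\bar t\,\delta F_-$. Since $(\delta F_D,\delta F)$ transforms linearly, $t\to\gamma t$. With $\beta=\arg(ct+d)$ it follows that $P\to e^{-2i\beta}P$ and $Q\to Q+d\beta$.

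Lowering indices with $\hg$, we have
\[
\theta_-=-\frac{E-iB}{2L}\big(\rho\,o^{01}+i\rho^{-1}o^{23}\big).
\]
By \eqref{d2}, $\tau_2^{1/2}\theta_-$ is multiplied by $(ct+d)^{-1}$. Since $L=\tau_2/t_2$, this gives $U\to e^{-i\beta}U$. Thus $\cD$ is covariant and $O_k\to e^{-2ik\beta}O_k$.

The functions $\cH_k$ are the Taylor coefficients in
\[
\cH(z)=\cH(t)+2i(\cH_1x+\cH_2x^2+\cdots),\qquad x=\frac{z-t}{z-\bar t}.
\]
Applying $\gamma$ to both $z$ and $t$ multiplies $x$ by $e^{-2i\beta}$, so $(\cH\circ\gamma)_k(t)=e^{-2ik\beta}\cH_k(\gamma t)$. This proves the second half of \eqref{main}.

For $\gamma\in SL(2,\mathbb Z)$, $\eta(t)^2$ is multiplied by $ct+d$ times a root of unity. Also
\[
t-\bar\tau\to\frac{t-\bar\tau}{(ct+d)(c\bar\tau+d)},\qquad \sqrt{\tau_2}\to\frac{\sqrt{\tau_2}}{|c\tau+d|}.
\]
The argument of the logarithm in \eqref{eta} therefore changes by a constant phase, and $\cH$ by a real constant. In \eqref{SH} such a constant multiplies only the Pontryagin densities $\im W_+^2$ and $\im(R_+^\perp)^2$, which are total derivatives. So $S_\cH$ is invariant.

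This makes the corrected theory self-dual through order $\alpha'^2$. Indeed, the Legendre transform with respect to an unconstrained $F$ changes at first order by the value of the perturbation at the unperturbed extremum.

To take the weak coupling limit, introduce
\begin{equation}
w=\frac{t-\tau}{t-\bar\tau}=-\tfrac14\sF_-^2+O(\sF^4),\qquad w\to e^{-2i\alpha}w,\label{w}
\end{equation}
which depends only on $\sF$. At fixed $\sF$, \eqref{eta} becomes
\[
\cH=t-\frac{3i}\pi\log\tau_2+\frac{6i}\pi\log(1-w)+ih+O(e^{-2\pi t_2}),
\]
and its leading term gives the disk action.

We can also keep both dualities off shell. Let $\tau_2\,\ell(\sF,\chi)$ be the Lagrangian density of the reduction of \eqref{W}, extended to non-closed $\sF$ by the same formula. It is even in $\sF$. Under $\sF\to\sF\cos\alpha+\sG\sin\alpha$ it splits into Fourier modes $\ell_k\to e^{-2ik\alpha}\ell_k$, with $\ell_k=O(\sF^{2|k|})$. Write $\cH=\cH|_{w=0}+2i\sum_{k\ge1}c_kw^k$ and $c_0=\im\cH|_{w=0}$, and define, as a power series in the fields,
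\begin{equation}
\ell_\cH=c_0\ell_0+2\re\sum_{k\ge1}c_k\ell_k.\label{ell}
\end{equation}
For $\cH=t$ every $c_k$ equals $\tau_2$, and \eqref{ell} is exactly the Lagrangian of $S_W$. The rotations map solutions to solutions, so $S_W\simeq S_{\cH=t}$ holds for each Fourier mode separately. Hence $\int\ell_\cH\simeq S_\cH$ for every $\cH$. For \eqref{eta} each $c_kw^k$ is $SL(2,\mathbb Z)$ invariant, and therefore so is each $c_k\ell_k$.

\section{Discussion}

We have obtained the $\alpha'^2$ action of a D$_p$-brane in covariant form to all orders in the bosonic world-volume fields, and determined how S-duality acts on it for $p=3$.

The result shows why S-duality is a valid constraint on the four-field couplings of \cite{G} and not beyond. The operators $O_1$ and $O_2$ begin at six or more fields, so the four-field couplings depend only on $\im\cH|_{w=0}$. The choices $\cH=\tau$ and $\cH=t$ therefore agree at four fields. The first is invariant under the nonlinear $U(1)$ rotations to all orders, and the second is the disk action. They differ at six fields by a term that changes sign under $F\to*F$. In particular, the S-dual Ward identity, which holds for the six-photon amplitude at leading order \cite{BG}, fails for the disk amplitude at order $\alpha'^2$.

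We do not claim that \eqref{eta} is the exact non-perturbative answer. Its four-field coefficient is $-\frac3\pi\log(\tau_2|\eta(\tau)|^4)+h$, and $h=0$ is the proposal of Green and Gutperle \cite{GG}. The string field theory calculation of \cite{SWY} disagrees with that proposal in the multi-instanton sector, which is why we have left $h$ free. Similarly, one may add to $c_k$ any modular form of weight $(k,-k)$ that is $o(\tau_2)$. The invariance proved here is that of the classical local action. Massless loops, which contribute at annulus order and also give duality-violating MHV amplitudes \cite{EHJP}, are not included.

The fields $\hg$, $t$, $U$, $R^\perp$ and $\Delta$ correspond to the metric, the coset scalar, $T_{ab}{}^{ij}$, $R(V)$ and $D^{ij}{}_{kl}$ of \cite{BCWS}, with their $E_{ij}$ set to zero. The coefficients $\frac12,-1,1,\frac13$ of the terms in \eqref{Lam} without the Ricci tensor are the ones that supersymmetry fixes there. Our derivation does not use supersymmetry, so this is an independent check. It suggests that the fermionic couplings can be obtained from a composite Weyl multiplet, which we have not constructed.

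\section*{Appendix}

Here we derive \eqref{MHV}. Set $\chi=0$, which is consistent for tree-level photon amplitudes. Since $t=\tau+2i\tau_2\sum_{k\ge1}w^k$, the disk Lagrangian is
\[
\im(t\Lambda)\simeq\tau_2\Lambda+\tau_2\sum_{k\ge1}\big(w^k\Lambda+\text{c.c.}\big).
\]
We have used that $\im\Lambda$ is a total derivative.

The correction to a tree amplitude is obtained by evaluating this Lagrangian on the perturbative DBI solution generated by free waves. A duality rotation acts on that solution by giving the $+$ and $-$ waves opposite phases \cite{RS}. As $\Lambda$ is invariant, only $w^k\Lambda$ contributes when the $-$ waves exceed the $+$ waves by $2k$. This term starts at $2k+4$ fields, so at that multiplicity we may insert free waves into its lowest-order form
\begin{equation}
w^k\Lambda\simeq\tfrac12w^kW_+^2+\frac{w^{k+1}}{k+1}\,\Box^2\bar w,\qquad w=-\tfrac14\sF_-^2,\qquad \hg=\eta-2\sF_+\sF_- .\label{vertex}
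\end{equation}

Take the waves $f_1^+$ and $f_r^-$ in $\hg$, with total momentum $K$, and let $X$ be a null two-form of type $+$. The linearized curvature gives, in matrix notation,
\[
W_{abcd}X^{ab}X^{cd}=4KXf_1^+f_r^-XK=-2(X\cdot f_1^+)\,k_1Xf_r^-k_1=\tfrac12(X\cdot f_1^+)^2(f_1^-\cdot f_r^-).
\]
The last step uses $f_1^+f_1^-=-k_1\otimes k_1$. Hence $W_+=\frac12(f_1^-\cdot f_r^-)\,f_1^+\otimes f_1^+$. The same identity gives $(2k_1\cdot k_2)^2=(f_1^+\cdot f_2^+)(f_1^-\cdot f_2^-)$.

On $2k$ waves, $w^k$ equals $k!(-\frac12)^k$ times the sum over their pairings. The first term of \eqref{vertex} therefore supplies the pairings in \eqref{MHV} in which legs $1$ and $2$ are not partners, and the second supplies those in which they are. Both come with the coefficient $\frac14k!(-\frac12)^k(f_1^+\cdot f_2^+)^2$. Multiplying by $\tau_2/96\pi$ gives \eqref{MHV}.

For $k=0$ the amplitude is
\[
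\frac{\tau_2}{384\pi}(f_1^+\cdot f_2^+)(f_3^-\cdot f_4^-)(s_{12}^2+s_{13}^2+s_{14}^2),\qquad s_{rs}=-2k_r\cdot k_s .
\]
The DBI amplitude is $(f_1^+\cdot f_2^+)(f_3^-\cdot f_4^-)/(16\pi^3\alpha'^2)$. In string frame their ratio is $\pi^2\alpha'^2(s_{12}^2+s_{13}^2+s_{14}^2)/24$. This agrees in sign and magnitude with the expansion of the four-photon string amplitude reviewed in \cite{G}.

For $k\ge1$ the amplitude does not vanish identically. In spinor variables $f_r^-\cdot f_s^-\propto\langle rs\rangle^2$ and $f_1^+\cdot f_2^+\propto[12]^2$. Choose the angle spinor $(1,0)$ for the odd legs and $(0,1)$ for the even legs. All nonzero terms in the sum are then equal. Momentum conservation requires only that the square spinors in each of the two groups add up to zero, which allows $[12]\ne0$. Since amplitudes are unchanged by field redefinitions, the violation of duality cannot be removed.

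\end{document}
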